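\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\mathrm{def}}

\title{Induced Universal Graphs for Bounded Degree Graphs: Beyond the Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $g_v(\G_D)$ be the least order of a graph that has every $n$-vertex graph of maximum degree at most $D$ as an induced subgraph. Put $p=D/(n-1)$ and $M=p^{-D/2}(1-p)^{-(n-1-D)/2}$. Improving on Abrahamsen, Alstrup, Holm, Knudsen and St\"ockel [ICALP 2017], Rotbart [arXiv 2026] proved $g_v(\G_D)=O(nM)$ for $20\ln n\le D\le n/2$, and left open whether $O(M)$ vertices suffice. We prove $g_v(\G_D)=O(M)$ for all $2\le D<n/2$, with an absolute constant.

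Counting regular graphs only gives the lower bound $\Omega(M/\sqrt D)$. We raise it to $\Omega(M)$ for $D\le\exp(\ln^{1/3}n)$. In this range $g_v(\G_D)=\Theta((en/D)^{D/2})$, uniformly in $n$ and $D$. For all $D\le n/\mathrm{polylog}\,n$ we prove a lower bound of $M/\mathrm{polylog}\,n$, which determines the optimal length of adjacency labels up to $O(\log\log n)$ bits.
\end{abstract}

\section{Introduction}
Given a family $\cF$ of graphs, we call a graph \emph{induced universal} for $\cF$ when each member of $\cF$ occurs in it as an induced subgraph. We write $g_v(\cF)$ for the least number of vertices of such a graph. The question of estimating $g_v$ goes back to Moon~\cite{Moon}. This paper is about the family $\G_D$ of $n$-vertex graphs of maximum degree at most $D$, where $D$ may grow with $n$.

\subsection{Overview of new and existing results}
Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. We express the bounds in terms of
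\[
p=\frac{D}{n-1},\qquad M=e^{(n-1)h(p)/2}=p^{-D/2}(1-p)^{-(n-1-D)/2}.
\]
For $D\le n/2$, Stirling's formula gives $\binom{n-1}{D}=\Theta(M^2/\sqrt D)$. For $D\le\sqrt n$ we have $M=\Theta((en/D)^{D/2})$. Table~\ref{tab} collects the bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\bf Degree & \bf Lower bound & \bf Upper bound & \bf Lower/Upper\\
\hline
constant $D\ge2$ & $\Omega_D(n^{D/2})$ & $O_D(n^{D/2})$ & \cite{Butler}/\cite{AN}\\
$2\le D<n/2$ & $\Omega(M/\sqrt D)$ & $M2^{O(\sqrt{D\log D}\log(n/D))}$ & \cite{LW}/\cite{AAHKS}\\
$6\le D<20\ln n$ & & $O(n^3M)$ & \cite{Rotbart}\\
$20\ln n\le D<n/2$ & & $O(nM)$ & \cite{Rotbart}\\
\hline
$2\le D<n/2$ & & $O(M)$ & new\\
$2\le D\le\exp(\ln^{1/3}n)$ & $\Omega(M)$ & $O(M)$ & new/new\\
$2\le D\le n/\ln^{221}n$ & $\Omega(M/\ln^{22}n)$ & $O(M)$ & new/new\\
\hline
\end{tabular}
\medskip
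\caption{Bounds on $g_v(\G_D)$. Outside the first row, all implied constants are absolute.}\label{tab}
\end{table}

\subsection{Maximum degree $D$}
{\bf Upper bounds.}
For constant $D\ge2$ the order of $g_v(\G_D)$ is $n^{D/2}$. This is due to Butler~\cite{Butler} for even $D$, and the odd case was completed by Alon and Nenadov~\cite{AN}. For general $D$, Abrahamsen, Alstrup, Holm, Knudsen and St\"ockel~\cite{AAHKS} gave the upper bounds
\[
\frac{2^{k+1}n^k}{(k-1)!}\quad(k=\lceil D/2\rceil)\qquad\text{and}\qquad
\binom{\lfloor n/2\rfloor}{\lfloor D/2\rfloor}2^{O(\sqrt{D\log n}\,\log(n/D))}.
\]
Their conference version has $\sqrt{D\log D}$ in place of $\sqrt{D\log n}$.

The closest earlier work is by Rotbart~\cite{Rotbart}, whose parameter $B(n,D)$ is $\Theta(M)$. For $D\ge20\ln n$ he showed that the random graph $G(N,D/n)$ is induced universal for some $N=O(nM)$. He also showed that $N=O(M)$ suffices for the graphs whose large induced subgraphs have few automorphisms, and he left open the extension to all of $\G_D$. It needs a different host, since he proved that a union of cliques forces $N=\Omega(DM)$ in $G(N,D/n)$. We settle this problem, for small degrees as well.

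\begin{theorem}\label{thm:upper}
For $2\le D<n/2$ we have $g_v(\G_D)=O(M)$.
\end{theorem}

\noindent{\bf Lower bounds.}
The earlier lower bounds for general $D$ rest on counting: a host with $N$ vertices contains at most $N^n$ labeled graphs. Applied to $D$-regular graphs, as suggested in~\cite{AAHKS}, this gives $\Omega(M/\sqrt D)$. We show that the missing factor $\sqrt D$ is a weakness of the counting argument.

\begin{theorem}\label{thm:small}
For $2\le D\le\exp(\ln^{1/3}n)$ we have $g_v(\G_D)=\Omega(M)$. Hence $g_v(\G_D)=\Theta((en/D)^{D/2})$ in this range.
\end{theorem}

\begin{theorem}\label{thm:large}
For $2\le D\le n/\ln^{221}n$ we have $g_v(\G_D)=\Omega(M/\ln^{22}n)$.
\end{theorem}

We have not optimized the exponents. For $D>n/\ln^{221}n$ we do not improve the counting bound, so a gap of $O(\sqrt D)$ remains there.

\subsection{Adjacency labeling schemes}
Kannan, Naor and Rudich~\cite{KNR} observed that an induced universal graph with $2^b$ vertices amounts to a scheme of distinct $b$-bit vertex labels from which adjacency can be decoded. Theorem~\ref{thm:upper} thus gives labels of $\log_2M+O(1)$ bits. This is optimal up to $O(1)$ bits in the range of Theorem~\ref{thm:small}, and up to $O(\log\log n)$ bits in that of Theorem~\ref{thm:large}. The guarantee in~\cite{Rotbart} is $O(\log n)$ bits. As there, the host is random, and we do not obtain an efficient encoder or decoder.

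\subsection{Related results and methods}
For the family of all $n$-vertex graphs, $O(2^{n/2})$ vertices suffice~\cite{AKTZ}. Alon~\cite{Alon} sharpened this to $(1+o(1))2^{(n-1)/2}$. From his proof we take the plan of combining a random host, a second moment computation and Talagrand's inequality. Our second moment computation extends the one in~\cite{Rotbart}. We bound automorphism groups through a small random distinguishing set, following Babai~\cite{Babai}.

The lower bounds borrow three ideas. Conditioning on random coordinates to remove correlations appears in~\cite{RT}. Revealing likely subsets until a distribution is spread appears in~\cite{GPW,ALWZ}. The final step for Theorem~\ref{thm:large} adapts the proof of the entropic Ruzsa triangle inequality, in the form that allows dependent variables~\cite{GMT}.

\subsection{Preliminaries}
Graphs in $\G_D$ have vertex set $V=\{1,\dots,n\}$. For such a graph $G$, we write $A$ for its adjacency matrix, $N_G(v)$ for the neighbourhood of $v$, and $d_S(v)=|N_G(v)\cap S|$. An \emph{embedding} is an isomorphism onto an induced subgraph. Entropy $H$, mutual information $I$ and relative entropy $\KL$ use natural logarithms. We use their standard properties, including Shearer's and Pinsker's inequalities, the bound $\KL(P\|Q)\ge\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$, and
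\begin{equation}\label{eq:var}
\KL(P\|Q)\ge \E_P\ln\phi-\E_Q\phi+1\qquad\text{for every function }\phi>0 .
\end{equation}
Besides the bound $O_D(n^{D/2})$ of~\cite{AN}, we need two known results.

\begin{proposition}[Talagrand, see {\cite[Section 7.7]{AS}}]\label{prop:tal}
Let $Z$ be a function of independent variables that changes by at most $1$ when one variable changes. Suppose that whenever $Z\ge b$, the values of some $f$ variables force $Z\ge b$. Then $\Pr(Z\le b-t\sqrt f)\Pr(Z\ge b)\le e^{-t^2/4}$ for all $t>0$.
\end{proposition}

\begin{proposition}[\cite{LW}, completing work of McKay and Wormald]\label{prop:count}
For $1\le D\le n-2$ with $nD$ even, the number of $D$-regular graphs on $V$ is $(\sqrt2e^{1/4}+o(1))M^{-n}\binom{n-1}{D}^n$ as $n\to\infty$, uniformly in $D$.
\end{proposition}

For bounded $D$, our theorems follow from~\cite{AN} and the counting bound. From now on we assume that $D$, and hence $n$, exceeds a large absolute constant.

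\section{Upper bound on $g_v(\G_D)$}
In this section we prove Theorem~\ref{thm:upper}. Two features make a graph hard to embed in a random host. The first is a large automorphism group. We show that it forces many vertices to have low degree or similar neighbourhoods. This in turn gives a cut with unusually large discrepancy, and a host with slightly biased edge probabilities gains more from that cut than it loses from the symmetry. The second feature is the presence of small, dense, almost isolated pieces. For these we give the host dense clusters.

Let $\varepsilon=1/200$. Let $C\ge e^{10}$ be a constant, chosen last. No $O(n)$ term below depends on $C$.

\begin{definition}
A \emph{type} is a triple $x=(a,j,z)$ of integers with $a=\pm1$, $|j|\le2\sqrt D$ and $0\le z\le n$. The random graph $U$ has
\[
N_x=\left\lceil CMe^{-|j|}n^{-\one[z\ne0]}\right\rceil
\]
vertices of type $x$. Pairs of vertices are joined independently. For types $(a,j,z)$ and $(a',j',z')$ the probability is $1/2$ if $z=z'\ne0$, and otherwise it is
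\[
p+p(1-p)\varepsilon(ja'+j'a)/\sqrt D .
\]
\end{definition}

Since $M\ge p^{-D/2}\ge2n^3e^{2\sqrt D}$, every $N_x$ is at least $2n^2$, and $U$ has $O(CM)$ vertices.

Fix $G\in\G_D$. Let $V_0$ be its set of vertices of degree less than $D/2$. Call $u,v\notin V_0$ \emph{similar} if $|N_G(u)\triangle N_G(v)|\le D/10$. Let $s(v)\ge1$ be the number of vertices similar to $v$, and put
\[
\Gamma=D|V_0|+\sum_{v\notin V_0}s(v).
\]
Call $D$ \emph{small} if $D\le\ln^2n$, and \emph{large} otherwise. For $S\subseteq V$, let $\kappa(S)$ be the number of components of $G[S]$ if $D$ is small, and $0$ if $D$ is large. Put $c=\varepsilon/120$. We first bound the loss caused by symmetry.

\begin{lemma}\label{lem:aut}
If $|S|=k$, then $|\mathrm{Aut}(G[S])|\le n^{\kappa(S)}\exp(c\Gamma+D(n-k)/8+O(n))$.
\end{lemma}
\begin{proof}
Let $R_0$ consist of the vertices of $S$ that lie in $V_0$ or have more than $D/40$ neighbours outside $S$. Then $|R_0|\le|V_0|+40(n-k)$. Put each vertex of $S$ in $R_1$ independently with probability $100\ln D/D$. Let $R_2$ consist of the $v\in S\setminus R_0$ such that
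\begin{itemize}
\item $v$ has no neighbour in $R_1$, or
\item some $u\in S$ with $|(N_G(u)\triangle N_G(v))\cap S|>D/20$ has the same neighbours in $R_1$ as $v$.
\end{itemize}
A given subset of $S$ of size more than $D/20$ misses $R_1$ with probability at most $D^{-5}$. If the first condition fails, then $u$ shares a neighbour with $v$, which leaves at most $D^2$ candidates for $u$. So $\Pr(v\in R_2)\le(D^2+1)D^{-5}$. We can therefore fix $R=R_0\cup R_1\cup R_2$ with $|R|\le|R_0|+101n\ln D/D$.

An automorphism fixing $R$ pointwise maps each $v\notin R$ to some $u\notin R$ with the same neighbours in $R_1$. Then $|N_G(u)\triangle N_G(v)|\le D/20+2D/40$, so $u$ is similar to $v$. Hence the pointwise stabilizer of $R$ has size at most $\prod s(v)\le\exp(c\sum s(v)+O(n))$.

It remains to count restrictions of automorphisms to $R$. For large $D$ there are at most $n^{|R|}\le e^{\sqrt D|R|}$. For small $D$ we use that $R$ dominates $G[S]$. In each component we can order the vertices of $R$ so that each, except the first, is within distance $3$ of an earlier one. This gives at most $n^{\kappa(S)}(2D^3)^{|R|}\le n^{\kappa(S)}e^{\sqrt D|R|}$ restrictions. Finally, $\sqrt D|R|\le cD|V_0|+D(n-k)/8+O(n)$.\qed
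\end{proof}

We now give each $v\in V$ a type $x_v=(a_v,j_v,z_v)$. Let $\tilde A_{uv}=A_{uv}-p$ for $u\ne v$, and $\tilde A_{vv}=0$. The net gain from the first two coordinates on a set $S$ will be
\[
\Lambda(S)=\sum_{\{u,v\}\subseteq S}\ln\Bigl(1+\varepsilon\tilde A_{uv}\frac{j_ua_v+j_va_u}{\sqrt D}\Bigr)-\sum_{v\in S}|j_v| .
\]

\begin{lemma}\label{lem:tilt}
The $a_v$ and $j_v$ can be chosen so that $\Lambda(V)\ge c\Gamma-O(n)$. Adding a vertex to $S$ changes $\Lambda(S)$ by at most $D/8$.
\end{lemma}
\begin{proof}
The rows of $\tilde A$ satisfy $\|\tilde A_v\|_1\le2D$ and $\|\tilde A_v\|_2^2=(1-2p)d_V(v)+pD\in(0,D]$. For $v\notin V_0$ the latter is at least $D/2$. If $u$ and $v$ are similar, then $\|\tilde A_u-\tilde A_v\|_2^2\le D/10+2$, and so $\langle\tilde A_u,\tilde A_v\rangle\ge D/4$.

Let $a_v$ be the sign of $\langle\tilde A_v,g\rangle$, for a standard Gaussian vector $g$. By Grothendieck's identity,
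\[
\E\|\tilde Aa\|_2^2=\frac2\pi\sum_{u,v}\langle\tilde A_u,\tilde A_v\rangle\arcsin\frac{\langle\tilde A_u,\tilde A_v\rangle}{\|\tilde A_u\|_2\|\tilde A_v\|_2}\ge\frac D{26}\sum_{v\notin V_0}s(v),
\]
because every term is nonnegative and similar pairs contribute at least $D/(8\pi)$. The all-ones vector gives $\|\tilde A\one\|_2^2\ge D^2|V_0|/4$. So for some sign vector $a$, the vector $y=\tilde Aa/\sqrt D$ has $\|y\|_2^2\ge\Gamma/30$.

Obtain $j_v$ by rounding $y_v$ towards zero. Then $|j_v|\le2\sqrt D$, $j_vy_v\ge j_v^2$ and $\|j\|_2^2\ge\|y\|_2^2/2-n$. Using $\ln(1+x)\ge x-x^2$ for $|x|\le4\varepsilon$, we get
\[
\Lambda(V)\ge\varepsilon\langle j,y\rangle-2\varepsilon^2\|j\|_2^2-\|j\|_1\ge\frac\varepsilon2\|j\|_2^2-O(n)\ge c\Gamma-O(n).
\]
Adding $v$ changes $\Lambda$ by at most $8\varepsilon\|\tilde A_v\|_1+2\sqrt D\le D/8$.\qed
\end{proof}

Let $P(S)$ be the probability that a fixed type-preserving injection of $S$ into $U$ embeds $G[S]$, and put $\Phi(S)=P(S)\prod_{v\in S}N_{x_v}$.

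\begin{lemma}\label{lem:phi}
The $z_v$ can be chosen so that every $S\subseteq V$ of size $k$ satisfies
\[
\Phi(S)\ge(Ce^{-10})^k\,n^{10\kappa(S)}\exp\Bigl(\Lambda(S)+\frac{Dk(n-k)}{2n}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $r=(1-p)/p\ge1$ and $\df(S)=\sum_{v\in S}(D-d_S(v))$. Let $e(S)$ be the number of edges of $G[S]$. If all $z_v$ are $0$, then
\begin{equation}\label{eq:base}
\Phi(S)\ge(CM)^ke^{\Lambda(S)}p^{e(S)}(1-p)^{\binom k2-e(S)}
=C^ke^{\Lambda(S)}r^{\df(S)/2}(1-p)^{-k(n-k)/2}.
\end{equation}
As $1-p\le e^{-D/n}$, this proves the lemma for large $D$.

Let $D$ be small, so that $r\ge1/(4p)\ge n^{0.9}$. A \emph{pocket} is a nonempty set $Q$ with $|Q|\le\ln n$ and $\df(Q)\le30$. Choose a maximal family $Q_1,Q_2,\dots$ of disjoint pockets. Set $z_v=i$ on $Q_i$, and $z_v=0$ elsewhere.

This alters the bound~\eqref{eq:base} as follows. Each vertex of $S$ in a chosen pocket contributes a factor $1/n$. Each pair in $S\cap Q_i$ contributes at least $1/(4p)$ if it is an edge, and at least $1/2$ otherwise. Split the factor of each pair evenly between its ends, and also give each $v\in S$ its share $r^{(D-d_S(v))/2}$ of $r^{\df(S)/2}$. A vertex of $Q_i$ has at most $30$ neighbours outside $Q_i$, so it receives at least
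\[
n^{-1}2^{-|Q_i|/2}n^{0.45(D-30)}\ge n^{10}.
\]
All other vertices receive at least $1$.

Consider a component $F$ of $G[S]$. If it meets a chosen pocket, it receives at least $n^{10}$. If it meets none and $|F|\le\ln n$, then $\df(F)>30$ by maximality, so it receives at least $r^{15}\ge n^{10}$. If $|F|>\ln n$, we take a factor $e^{10|F|}\ge n^{10}$ out of $C^k$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Let $\iota(S)$ be the number of embeddings of $G[S]$ in $G$. We claim that
\begin{equation}\label{eq:sum}
\sum_{S\ne\emptyset}\iota(S)/\Phi(S)\le2n^{-5}.
\end{equation}
If $k=|S|\le n/2$, Lemmas~\ref{lem:tilt} and~\ref{lem:phi} give $\Phi(S)\ge n^{10\kappa(S)}e^{Dk/8}$. For large $D$, these sets contribute at most $\sum_{k\ge1}n^{2k}e^{-Dk/8}\le n^{-5}$. For small $D$ we have $\iota(S)\le n^{\kappa(S)}D^k$, and $G$ has at most $nD^{2f}$ connected sets of size $f$. Splitting $S$ into components bounds the contribution by
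\[
\exp\Bigl(n^{-8}\sum_{f\ge1}(D^3e^{-D/8})^f\Bigr)-1\le n^{-5}.
\]
If $k>n/2$, the same lemmas give
\[
\Phi(S)\ge(Ce^{-10})^{n/2}n^{10\kappa(S)}\exp(c\Gamma+D(n-k)/8-O(n)).
\]
Also $\iota(S)\le2^n|\mathrm{Aut}(G[S])|$. By Lemma~\ref{lem:aut}, these sets contribute at most $e^{O(n)}C^{-n/2}$, which is at most $n^{-5}$ for large $C$. This proves~\eqref{eq:sum}.

Let $Y$ count the type-preserving embeddings of $G$ in $U$. Let $Y_2$ count the ordered pairs $(f,f')$ of these with intersecting images, allowing $f=f'$. Since all $N_x\ge2n^2$, we have $\mu:=\E Y\ge\Phi(V)/2$. For a pair counted by $Y_2$, let $S$ be the set that $f'$ maps into the image of $f$. Then $f^{-1}f'$ embeds $G[S]$ in $G$, and therefore
\[
\mathrm{Var}\,Y\le\E Y_2\le\mu\sum_{S\ne\emptyset}\iota(S)\frac{\Phi(V)}{\Phi(S)}\le4n^{-5}\mu^2 .
\]
So with probability at least $1/2$ we have both $Y\ge\mu/2$ and $Y_2\le16n^{-5}\mu^2$. Let $Z$ be the largest number of vertex-disjoint induced copies of $G$ in $U$. On this event, Tur\'an's theorem gives $Z\ge Y^2/Y_2\ge n^4$.

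Order the vertices of $U$, and treat the edges from a vertex to its predecessors as one variable. One variable changes $Z$ by at most $1$, and $Z\ge n^4$ is certified by $n^5$ variables. Proposition~\ref{prop:tal} gives $\Pr(Z=0)\le2e^{-n^3/4}$. The distribution of $U$ does not depend on $G$, and $|\G_D|\le2^{n^2}$. So $U$ is induced universal with positive probability.\qed
\end{proof}

\section{Lower bounds on $g_v(\G_D)$}
In this section we prove Theorems~\ref{thm:small} and~\ref{thm:large}. The counting bound would be tight if the labels of a random regular graph were independent. But the labels must cooperate to make every degree exactly $D$, and we show that this wastes about $\frac12\ln D$ of entropy per vertex.

In both theorems $p$ is as small as we like. We may assume that $nD$ is even, since replacing $n$ by $n-1$ changes $M$ by a bounded factor. Let $U$ be induced universal for $\G_D$, with $N$ vertices. We may assume $N\le M$.

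Fix an induced copy in $U$ of each isomorphism class of $D$-regular graphs on $V$. Let $G$ be a uniformly random $D$-regular graph on $V$, and let $v\mapsto X_v$ be a uniformly random isomorphism from $G$ to its copy. The \emph{labels} $X=(X_v)_{v\in V}$ are exchangeable, and $X_u,X_v$ determine $A_{uv}$. Put
\[
K=n\ln N-H(X).
\]
Proposition~\ref{prop:count} gives $H(X)\ge H(G)\ge n(\ln M-\frac12\ln D-O(1))$, so
\begin{equation}\label{eq:K}
\ln N\ge\ln M-\tfrac12\ln D+K/n-O(1).
\end{equation}
Our task is to bound $K$ from below. Since $N\le M$, we may use $K\le n\ln D$ along the way. For every $T\subseteq V$, the chain rule gives
\begin{equation}\label{eq:cond}
H(X_T\mid X_{V\setminus T})\ge|T|\ln N-K .
\end{equation}

\subsection{Two lemmas on random regular graphs}
The first lemma is a routine switching argument.

\begin{lemma}\label{lem:codeg}
Two given vertices $u,v$ have at least $k$ common neighbours in $G$ with probability at most $(2D^2/n)^k/k!$.
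\end{lemma}
\begin{proof}
Let $P_i$ be the probability of exactly $i$ common neighbours. In such a graph, choose a common neighbour $w$ and an ordered edge $xy$ with $x\notin\{u,v\}\cup N_G(u)\cup N_G(v)$ and $y\notin\{w\}\cup N_G(w)$. There are at least $inD/2$ choices. Replacing $uw,xy$ by $ux,wy$ leaves $i-1$ common neighbours, and each graph arises in at most $D^3$ ways. So $P_i\le2D^2P_{i-1}/(in)$. Iterate $k$ times and sum over $i\ge k$.\qed
\end{proof}

A label has only about half the entropy of a neighbourhood. The next lemma deduces that most vertices have many edges that are hard to guess, even with side information.

\begin{lemma}\label{lem:row}
Let $T\subseteq V$ have size $m\le n/2$, and put $S=V\setminus T$ and $d=pm$. For $t\in T$, let $\zeta_t$ be a random variable that determines $X_S$ and a list $L_t\subseteq S$ with $|L_t|\le Dp^{-1/20}$. Suppose that
\[
\frac1m\sum_{t\in T}H(X_t\mid\zeta_t)\ge\ln N-\tau D\ln(1/p).
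\]
Call $v\in S$ \emph{good} if it has at least $d/20$ neighbours $t\in T$ with $v\notin L_t$. Then the expected number of vertices of $S$ that are not good is $O(\eta n)$, where $\eta=\sqrt\tau+d^{-1/2}+p^{1/40}$.
\end{lemma}
\begin{proof}
We may assume $\eta\le1/4$. Put $k=\lceil\eta n\rceil$. Let $\mathbf u$ be a sequence of fewer than $k$ distinct vertices, and let $v,t$ be distinct vertices outside it. Call $t$ \emph{likely} for $(\mathbf u,v)$ if
\[
\Pr\bigl(A_{vt}=1\mid X_{\mathbf u},X_v,(A_{ut})_{u\in\mathbf u}\bigr)>p^{1/10},
\]
and \emph{unlikely} otherwise.

\emph{There are many unlikely neighbours.} Fix $\mathbf u$ and $v$ in $S$. Let $\cH$ record the labels and neighbourhoods of the vertices of $\mathbf u$. Then $H(\cH)\le2\eta nD\ln(1/p)$. Every entry of $A$ is determined by each of two neighbourhoods, so Shearer's inequality and symmetry give
\[
H(N_G(v)\mid\cH)\ge\tfrac2nH(G\mid\cH)\ge2\ln M-2\ln D-4\eta D\ln(1/p).
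\]
Let $E$ be the event that at most $Dp^{-1/5}$ vertices are likely and $v$ has fewer than $D/10$ unlikely neighbours. The likely vertices are determined by $\cH$ and $X_v$, and $N\le M\le(e/p)^{D/2}$. So given $\cH$ and $E$, the number of possible sets $N_G(v)$ is at most
\[
N\,(ep^{-1/5})^D(10e/p)^{D/10}\le p^{-0.9D}\le M^2p^{0.1D}.
\]
There are always at most $\binom{n-1}D\le M^2$ possible sets. Hence
\[
H(N_G(v)\mid\cH)\le\ln2+2\ln M-0.1\Pr(E)D\ln(1/p).
\]
Comparing the two bounds gives $\Pr(E)=O(\eta)$.

The expected number of likely vertices is at most $Dp^{-1/10}$. By Markov's inequality, $v$ therefore has at least $D/10$ unlikely neighbours with probability $1-O(\eta)$. Given their number, they form a uniformly random set of vertices outside $\mathbf u$ and $v$, by exchangeability. By Chebyshev's inequality, at least $d/15$ of them lie in $T$ with probability $1-O(\eta)$.

\emph{Few of them are listed.} Fix $t\in T$ and distinct $u_1,\dots,u_k\in S$. Let $\cH_i=(X_{u_1},\dots,X_{u_i},A_{u_1t},\dots,A_{u_{i-1}t})$. The bit $A_{u_it}$ is determined by $X_t$ and $\cH_i$, and $X_{u_{i+1}}$ is determined by $\zeta_t$. Thus
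\[
I(X_t;\zeta_t\mid\cH_i)\ge I(A_{u_it};\zeta_t\mid\cH_i)+I(X_t;\zeta_t\mid\cH_{i+1}),
\]
where the last term is omitted for $i=k$. Summing over $i$ gives
\[
\sum_{i\le k}I(A_{u_it};\zeta_t\mid\cH_i)\le\ln N-H(X_t\mid\zeta_t).
\]

Now choose $t$, the sequence and $i$ uniformly, independently of everything else. Put $v=u_i$ and $\mathbf u=(u_1,\dots,u_{i-1})$. Let $P$ be the law of $(t,\mathbf u,v,\cH_i,\zeta_t,A_{vt})$. Obtain $Q$ by resampling $A_{vt}$ from its law given $(t,\mathbf u,v,\cH_i)$. Then
\[
\KL(P\|Q)\le\tau D\ln(1/p)/k\le\eta p\ln(1/p).
\]
Let $E'$ be the event that $A_{vt}=1$, $t$ is unlikely and $v\in L_t$. As $v$ is uniform in $S$ and independent of $L_t$, we have $Q(E')\le p^{1/10}Dp^{-1/20}/|S|\le2p^{21/20}$. Apply~\eqref{eq:var} with $\phi=p^{-1/40}$ on $E'$ and $\phi=1$ elsewhere. This gives $P(E')=O(\eta p)$.

So the expected number of unlikely neighbours $t\in T$ with $v\in L_t$ is $O(\eta d)$, and this number exceeds $d/60$ with probability $O(\eta)$. Since $d/15-d/60=d/20$, a uniform $v\in S$ is good with probability $1-O(\eta)$.\qed
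\end{proof}

\subsection{$\Omega(M)$ lower bound when $D\le\exp(\ln^{1/3}n)$}
The idea is to publish the labels one at a time. When $m$ labels remain hidden, we know how many hidden neighbours each published vertex has. The hidden labels compete for these edges, and this makes them dependent. We show that publishing one more label removes about $n/(2m)$ of their total correlation. Summing over $m$ from about $n/D$ to $n/2$ gives $\frac n2\ln D$.

\begin{proof}[of Theorem~\ref{thm:small}]
The vertices will write messages to a public transcript $\cF$. Consider the potential $\sum_vH(X_v\mid\cF)-H(X\mid\cF)$. It is nonnegative, and initially at most $K$. If $s$ writes a message $Y$ determined by $X_s$ and $\cF$, the potential decreases by
\begin{equation}\label{eq:drop}
\sum_{t\ne s}I(Y;X_t\mid\cF)\ge0 .
\end{equation}

First $\lceil n/2\rceil$ fixed vertices publish their labels. Then come rounds $m=\lfloor n/2\rfloor,\dots,\lceil40/p\rceil$, in decreasing order. In round $m$, let $T$ be the set of the $m$ unpublished vertices, and put
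\[
S=V\setminus T,\qquad d=pm,\qquad k=d/40,\qquad q=n^{-3/k}/D .
\]
Each $t\in T$ has a public list $L_t\subseteq N_G(t)\cap S$, empty before the first round. Put $w_t=(N_G(t)\cap S)\setminus L_t$. The round has two steps.
\begin{enumerate}
\item While some $t\in T$ and nonempty $F\subseteq S$ satisfy $\Pr(F\subseteq w_t\mid\cF)>q^{|F|}$, take the first such pair. The vertex $t$ announces whether $F\subseteq w_t$. If so, $F$ is added to $L_t$.
\item A uniformly random $s\in T$, chosen publicly, publishes $X_s$.
\end{enumerate}
Step 1 terminates, because no pair $(t,F)$ is used twice in a round. From now on, $\cF$ is the transcript after Step 1 of round $m$.

\emph{Most vertices are good.} Condition on the random choices in the earlier rounds. They are independent of $X$, and they fix $T$. Given $X_S$, only the answers of vertices in $T$ contribute to the entropy of $\cF$. An answer that is positive with probability $\alpha$, given the transcript before it, contributes at most $h(\alpha)\le\alpha\ln(e/\alpha)$. So $H(\cF\mid X_S)$ is at most the expected sum of $\ln(e/\alpha)$ over the positive answers from $T$.

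As $q$ decreases from round to round, each of these terms is at most $|F|\ln(e/q)$. The sets $F$ confirmed by $t$ are disjoint subsets of $N_G(t)$. Hence $H(\cF\mid X_S)\le mD\ln(e/q)$, and~\eqref{eq:cond} gives
\[
\sum_{t\in T}H(X_t\mid\cF)\ge m\ln N-K-mD\ln(e/q).
\]
So Lemma~\ref{lem:row} applies with $\zeta_t=\cF$ and $\tau=O(1/d+\ln D/\ln n)$. By our assumption on $D$, the number $\gamma$ of good vertices satisfies
\begin{equation}\label{eq:good}
\E\gamma\ge n-m-O\bigl(nd^{-1/2}+n/\ln D\bigr).
\end{equation}

\emph{Good vertices create dependence.} Fix a value of $\cF$. For $v\in S$ let $r_v=|\{t\in T:v\in w_t\}|$. Since $G$ is regular, $r_v$ is determined by $\cF$. The vertex $v$ is good exactly when $r_v\ge2k$. Put $c_v=1/r_v$ for good $v$, and $c_v=0$ otherwise. The probabilities $\pi_{vt}=\Pr(v\in w_t)$ satisfy $\pi_{vt}\le q\le1/D$ and $\sum_t\pi_{vt}=r_v$.

For distinct $s,t\in T$, let $P$ be the law of $(w_s,w_t)$, and let $Q$ be the product of its marginals. Put $J=w_s\cap w_t$ and $f=-\sum_{v\in J}c_v$. Let $\phi=e^f$ if $|J|\le1$, and $\phi=1/2$ otherwise. We have $f\ge-D$ always, and $f\ge-1/2$ when $|J|\le k$. It follows that
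\[
\ln\phi\ge f-\one[|J|\ge2],\qquad \phi\le1+f+\frac12\sum_{v\in J}c_v^2+D\,\one[|J|>k].
\]
Step 1 ensures $Q(|J|>k)\le(Dq)^{\lfloor k\rfloor+1}\le n^{-3}$. Summing over ordered pairs $s\ne t$, we have
\[
\sum_{s\ne t}\E_Pf=-\sum_vc_v(r_v^2-r_v),\qquad
\sum_{s\ne t}\E_Qf=-\sum_vc_v\Bigl(r_v^2-\sum_t\pi_{vt}^2\Bigr).
\]
The first sum exceeds the second by at least $\gamma(1-1/D)$. Moreover, $\sum_{s\ne t}\E_Q\sum_{v\in J}c_v^2\le\sum_vc_v^2r_v^2=\gamma$. So~\eqref{eq:var} gives
\[
\sum_{s\ne t}I(w_s;w_t)\ge\Bigl(\frac12-\frac1D\Bigr)\gamma-1-\sum_{s\ne t}P(|J|\ge2).
\]
Averaged over $\cF$, the last sum is at most $2D^4$, by Lemma~\ref{lem:codeg}. By~\eqref{eq:drop} and~\eqref{eq:good}, Step 2 lowers the potential by at least
\[
\frac n{2m}\Bigl(1-O\Bigl(\frac mn+\frac1{\sqrt{pm}}+\frac1{\ln D}\Bigr)\Bigr).
\]
Summing over the rounds gives $K\ge\frac n2\ln D-O(n)$, and~\eqref{eq:K} completes the proof.\qed
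\end{proof}

\subsection{$M/\mathrm{polylog}\,n$ lower bound for larger $D$}
By Theorem~\ref{thm:small} we may assume $D\ge\exp(\ln^{1/3}n)$. Put
\[
\lambda=\lceil\ln n\rceil,\qquad q=\lambda^{-11},\qquad\rho=\lambda^{-8},\qquad b=\lfloor1/(4p)\rfloor .
\]
Then $p\le\lambda^{-220}$, and $D$ exceeds any fixed power of $\lambda$.

Once the labels of a set $S$ are known, the remaining columns of $A$, restricted to $S$, have a known sum. We split these columns into nearly $\sqrt D$ groups and add a few extra columns to each. This hardly changes the entropy of any one group sum. But we coordinate the extra columns so that their total has entropy close to $\frac n2\ln D$. This is possible only if the original groups were that far from independent.

We first show how to steer the extra columns. Let $w$ have law $\mu$ on $\{0,1\}^S$, where $|S|\le n$. Call $\mu$ \emph{flat} if $\Pr(w_v=1)\le2p$ and $\Pr(w_u=w_v=1)\le qp$ for all $u\ne v$. Give the coordinates independent uniform times $\omega_v\in[0,1]$, independent of $w$, and put
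\[
\pi_v=\Pr\bigl(w_v=1\mid\omega,(w_u:\omega_u<\omega_v)\bigr).
\]
For flat $\mu$, let $\cA$ be the set of $v$ with $\Pr(w_v=1,\pi_v\le q)\ge p/(40\lambda^2)$. Otherwise let $\cA=\emptyset$. A \emph{block} is a sequence of $b$ independent samples from $\mu$.

\begin{lemma}\label{lem:steer}
Let $\mu$ be flat, and let $\theta$ be uniform in $\{\pm1\}^{\cA}$, extended by zeros. A block can be coupled with $\theta$ so that its sum $R$ satisfies
\[
\E\|R\|_2^2\le n,\qquad\E\bigl\|\E[R\mid\theta]-\E R-\rho\theta\bigr\|_2^2\le2\rho^2n\lambda^{-4}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $2pb\le1/2$. Use the same times $\omega$ for all $b$ samples. Let $\cH_v$ record $\omega$ and the coordinates before $v$ of all samples. Let $E_v$ be the event that some sample has $w_v=1$ and $\pi_v\le q$. Put $\beta_v=\one[E_v]-\Pr(E_v\mid\cH_v)$.

Given $\omega$, the $\beta_v$ are martingale differences bounded by $1$. So for each $x\in[-1,1]^S$, the product $\prod_v(1+x_v\beta_v)$ is a probability density. If $x$ has independent symmetric coordinates, these densities average to $1$, so they define a coupling of a block with $x$. The conditional mean of $R$ is the multilinear polynomial
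\[
g(x)=\E\Bigl[R\prod_v(1+x_v\beta_v)\Bigr].
\]
Taking $x$ uniform in $\{\pm1\}^S$ shows that the squared norms of its coefficients sum to at most $\E\|R\|_2^2\le n$.

The linear part of $g$ is $Jx$, where $J_{uv}=\E[R_u\beta_v]$. Let $\alpha_v=\Pr(w_v=1,\pi_v\le q\mid\omega)\le2p$. The samples are independent given $\omega$, and $1-\one[E_v]$ is the product over the samples of $1-w_v\one[\pi_v\le q]$. Hence
\[
J_{uv}=b\,\E\bigl[(1-\alpha_v)^{b-1}\,\one[\pi_v\le q]\,\mathrm{Cov}(w_u,w_v\mid\cH_v)\bigr],
\]
where $w$ is the first sample. As $(1-\alpha_v)^{b-1}\ge1/2$, every $v\in\cA$ has $J_{vv}\ge b(1-q)p/(80\lambda^2)\ge\lambda^{-3}$.

Now let $u\ne v$. Given a value of $\cH_v$, put $a=\Pr(w_u=w_v=1)$ and $a'=\Pr(w_u=1)\pi_v$. Then
\[
(a-a')^2\le2(a+a')(\sqrt a-\sqrt{a'})^2\le2(a+a')I(w_u;w_v).
\]
Flatness gives $\E[(a+a')\one[\pi_v\le q]]\le3qp$. By Cauchy--Schwarz, $J_{uv}^2\le6b^2qp\,I(w_u;w_v\mid\cH_v)$. Only coordinates $v$ before $u$ contribute to this information, so the chain rule gives $\sum_{v\ne u}I(w_u;w_v\mid\cH_v)\le H(w_u)\le2p\lambda$. Therefore $\sum_{u\ne v}J_{uv}^2\le n\lambda^{-10}$.

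Set $x_v=\rho\theta_v/J_{vv}$ on $\cA$, and $x_v=0$ elsewhere. Then $|x_v|\le\rho\lambda^3$, and the diagonal of $J$ contributes $\rho\theta$ to $g(x)$. The rest of $J$ contributes a vector of mean square at most $(\rho\lambda^3)^2n\lambda^{-10}$. The terms of degree at least two are orthogonal to it, and have mean square at most $(\rho\lambda^3)^4n$. Both bounds equal $\rho^2n\lambda^{-4}$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:large}]
\emph{Choosing the columns.} By exchangeability, $e_i=H(X_{i+1}\mid X_1,\dots,X_i)$ is nonincreasing. Also $\sum_{i<n}(\ln N-e_i)=K\le n\lambda$. So $0\le\ln N-e_i\le\lambda^2$ for $i\le n-n/\lambda$. By the pigeonhole principle, some $m\in[n/\lambda,2n/\lambda]$ satisfies
\[
e_{n-m}-e_{n-m+\lceil n/\sqrt D\rceil}\le2\lambda^3/\sqrt D\le D^{-1/3}.
\]
Fix a set $T$ of $m$ vertices, and put $S=V\setminus T$ and $d=pm$. For $t\in T$, define the \emph{column} $w^t=(A_{vt})_{v\in S}$. Given $X_S$, the columns are exchangeable with a common law $\mu$, and their sum is determined. By the choice of $m$,
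\begin{equation}\label{eq:indep}
I\bigl(w^t;(w^s)_{s\in T'}\mid X_S\bigr)\le D^{-1/3}\qquad\text{if }T'\subseteq T\setminus\{t\},\ |T'|\le n/\sqrt D .
\end{equation}

\emph{The set $\cA$ is large.} We have $\mu(w_v=1)=d_T(v)/m$. By the Chernoff bound for the hypergeometric distribution, this is at most $2p$ for all $v$, with probability at least $1-1/n$. By Lemma~\ref{lem:codeg}, the probability that some pair has at least $qd/2$ common neighbours is at most $n^{-3}$. So with probability at least $1-1/n$, its conditional probability given $X_S$ is at most $n^{-2}$. Then $\mu(w_u=w_v=1)\le qp/2+n^{-2}\le qp$ for all $u\ne v$. Thus $\mu$ is flat with probability at least $1-2/n$.

Let $y$ be uniform in $[0,\lambda^{-2}]$, and put $S_y=\{u\in S:\omega_u<y\}$. Define
\[
\zeta_t=(X_S,S_y,w^t|_{S_y}),\qquad L_t=\{v:\Pr(w^t_v=1\mid\zeta_t)>q\}.
\]
Then $|L_t|\le D/q\le Dp^{-1/20}$ and $H(X_t\mid\zeta_t)\ge\ln N-\lambda^2-h(p)\E|S_y|$. So Lemma~\ref{lem:row} applies with $\tau=2\lambda^{-2}$. In expectation, all but $O(n/\lambda)$ vertices $v\in S$ are good with probability at least $1/2$ given $X_S$. For these, symmetry gives $\Pr(w^t_v=1,v\notin L_t\mid X_S)\ge p/40$.

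The last event forces $v\notin S_y$. Given $y$ and $v\notin S_y$, the set $S_y$ is distributed as the set of coordinates before $v$ given $\omega_v=y$. So the probability of the event is at most $\lambda^2\Pr(w_v=1,\pi_v\le q)$. Hence $v\in\cA$ if $\mu$ is flat, and
\begin{equation}\label{eq:A}
\E|\cA|\ge n-O(n/\lambda).
\end{equation}

\emph{The extra columns.} A \emph{scale} is a power of two $r$ with $\lambda^{12}\le r\le\sqrt D/\lambda^{10}$. Given $X_S$, do the following for each scale, independently of $X_T$ and of the other scales. Draw $\theta_r$ uniformly from $\{\pm1\}^{\cA}$. Then draw $r/\rho$ blocks, independently given $\theta_r$, from the coupling of Lemma~\ref{lem:steer}. If $\mu$ is not flat, simply draw independent blocks. For flat $\mu$, the total $Y_r$ of these blocks satisfies
\begin{equation}\label{eq:Y}
\E\|Y_r-(r/\rho)\E R-r\theta_r\|_2^2\le2r^2n\lambda^{-4}+rn/\rho\le3r^2n\lambda^{-4}.
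\end{equation}
Number the blocks of all scales $1,\dots,j$. Then $j\le2\sqrt D/\lambda^2$.

Let $\psi(\ell)$ be the entropy of a sum of $\ell b$ columns given $X_S$. As $0\le\psi\le n\lambda$, some integer $1\le\ell\le\sqrt D$ satisfies $\psi(\ell+1)-\psi(\ell)\le2n\lambda/\sqrt D$. Partition $T$ into sets $T_1,\dots,T_j$ of size $\ell b$ and a remainder $T_0$. This is possible because $j\ell b\le m$. Put $Z_i=\sum_{t\in T_i}w^t$.

\emph{Repairing the blocks.} We modify block $i$ so that, together with the columns of $T_i$, it is distributed as $(\ell+1)b$ columns given $X_S$. Process its samples in order. Let $w$ be the current sample. Let $\mu'$ be the conditional law of a column given $X_S$ and given that further columns take the values of the columns of $T_i$ and of the samples of this block already processed. Given $X_S$, the sample $w$ has law $\mu$ and is independent of those values.

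Let $\delta$ be the total variation distance of $\mu'$ and $\mu$. Keep $w$ with probability $\min\{1,\mu'(w)/\mu(w)\}$. Otherwise replace it by a fresh sample from $\mu''=(\mu'-\mu)_+/\delta$. The result has law $\mu'$, as required. By~\eqref{eq:indep}, $\E\,\KL(\mu'\|\mu)\le D^{-1/3}$. By Pinsker's inequality, $w$ is replaced with probability at most $D^{-1/6}$.

Let $W_i$ be the sum of the repaired block $i$, and put $W=(W_1,\dots,W_j)$. We claim that
\begin{equation}\label{eq:leak}
I(X;W\mid X_S)\le2n .
\end{equation}
The original blocks are independent of $X$ given $X_S$, so we may condition on them and apply the chain rule to the repaired samples. The term of one sample is at most the expected relative entropy of its repair rule from $\frac12\one_w+\frac12\mu$, where $\one_w$ is the point mass at $w$. By also revealing whether $w$ was kept, we bound this by $\ln2+\E[\delta\,\KL(\mu''\|\mu)]$. Furthermore,
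\[
\delta\,\KL(\mu''\|\mu)\le\delta\ln\frac1\delta+\sum_{x:\,\mu'(x)>\mu(x)}\mu'(x)\ln\frac{\mu'(x)}{\mu(x)}\le\KL(\mu'\|\mu)+\frac2e .
\]
So each of the $jb\le n$ samples contributes at most $2$, which proves~\eqref{eq:leak}.

\emph{The total has large entropy.} Let $\hat Y_r$ be the total of the repaired blocks of scale $r$, and put $\hat Y=\sum_r\hat Y_r=\sum_iW_i$. Every sample has at most $D$ ones, so
\[
\E\|\hat Y_r-Y_r\|_1\le(r/\rho)\,b\cdot2D\cdot D^{-1/6}\le rn\lambda^{-2}.
\]
For this step, restrict all vectors to $\cA$. By~\eqref{eq:Y} we can write $\hat Y_r=c_r+r\theta_r+\xi_r$, where the integer vector $c_r$ is determined by $X_S$, and $\E\|\xi_r\|_1=O(rn\lambda^{-2})$. Given $X$, the pairs $(\theta_r,\hat Y_r)$ are independent, and each $\theta_r$ is uniform.

Let $B_r$ be a fresh uniform element of $\{0,\dots,2r-1\}^{\cA}$, and put $B_r'=(B_r+\xi_r)\bmod2r$. Given $X$, the vector $B_r'$ is uniform and independent of all the pairs above. The difference $B_r+\xi_r-B_r'$ has $O(n\lambda^{-2})$ nonzero entries in expectation, each of size $O(n)$. So its entropy given $X$ is $O(n/\lambda)$. Also, $B_r'+r\theta_r$ is distributed as a translate of $B_{2r}$. Writing $\hat Y_{\ge r}$ for the sum over scales at least $r$, we get
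\[
H(\hat Y_{\ge r}+B_r\mid X)\ge H(\hat Y_{\ge2r}+B_{2r}\mid X)-O(n/\lambda).
\]
Chain these inequalities over the at most $\lambda$ scales, from the smallest, $r_0$, to the largest, $r_1$. This gives $H(\hat Y\mid X)\ge H(B_{2r_1}\mid X)-H(B_{r_0}\mid X)-O(n)$. By~\eqref{eq:A}, the unrestricted vector $\hat Y$ satisfies
\begin{equation}\label{eq:big}
H(\hat Y\mid X_S)\ge n\bigl(\tfrac12\ln D-22\ln\lambda-O(1)\bigr).
\end{equation}

\emph{Conclusion.} All entropies are now conditional on $X_S$. Let $Z=(Z_0,\dots,Z_j)$ and $\Xi=(Z_0,Z_1+W_1,\dots,Z_j+W_j)$. Since $\sum_iZ_i$ is known, $\Xi$ determines $\hat Y$. By~\eqref{eq:leak},
\[
H(\Xi)\ge H(\hat Y)+H(\Xi\mid W)=H(\hat Y)+H(Z\mid W)\ge H(\hat Y)+H(Z)-2n .
\]
On the other hand, $Z_i+W_i$ is distributed as a sum of $(\ell+1)b$ columns. By the choice of $\ell$,
\[
H(\Xi)\le H(Z_0)+j\psi(\ell+1)\le\sum_{i=0}^jH(Z_i)+n .
\]
Combining these with the data processing inequality and~\eqref{eq:cond}, we obtain
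\[
H(\hat Y)-3n\le\sum_{i=0}^jH(Z_i)-H(Z)\le\sum_{i=0}^jH(X_{T_i})-H(X_T)\le K .
\]
Now~\eqref{eq:big} and~\eqref{eq:K} give $\ln N\ge\ln M-22\ln\lambda-O(1)$.\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAHKS} M.~Abrahamsen, S.~Alstrup, J.~Holm, M.~B.~T.~Knudsen and M.~St\"ockel, \emph{Near-optimal induced universal graphs for bounded degree graphs}, ICALP 2017, 128:1--128:14; arXiv:1607.04911.
\bibitem{Alon} N.~Alon, \emph{Asymptotically optimal induced universal graphs}, Geom. Funct. Anal. 27 (2017), 1--32.
\bibitem{AN} N.~Alon and R.~Nenadov, \emph{Optimal induced universal graphs for bounded-degree graphs}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 61--74.
\bibitem{AS} N.~Alon and J.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{AKTZ} S.~Alstrup, H.~Kaplan, M.~Thorup and U.~Zwick, \emph{Adjacency labeling schemes and induced-universal graphs}, STOC 2015.
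\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{Babai} L.~Babai, \emph{On the order of uniprimitive permutation groups}, Ann. of Math. 113 (1981), 553--568.
\bibitem{Butler} S.~Butler, \emph{Induced-universal graphs for graphs with bounded maximum degree}, Graphs Combin. 25 (2009), 461--468.
\bibitem{GPW} M.~G\"o\"os, T.~Pitassi and T.~Watson, \emph{Query-to-communication lifting for BPP}, FOCS 2017.
\bibitem{GMT} B.~Green, F.~Manners and T.~Tao, \emph{Sumsets and entropy revisited}, Random Structures Algorithms 66 (2025).
\bibitem{KNR} S.~Kannan, M.~Naor and S.~Rudich, \emph{Implicit representation of graphs}, SIAM J. Discrete Math. 5 (1992), 596--603.
\bibitem{LW} A.~Liebenau and N.~Wormald, \emph{Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph}, J. Eur. Math. Soc. 26 (2024), 1--40.
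\bibitem{Moon} J.~W.~Moon, \emph{On minimal $n$-universal graphs}, Proc. Glasgow Math. Assoc. 7 (1965), 32--33.
\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, SODA 2012.
\bibitem{Rotbart} N.~Rotbart, \emph{Tight adjacency labeling for bounded-degree graphs}, arXiv:2612.16638, 2026. Also listed as \emph{Erd\H{o}s--R\'enyi random graphs are near-optimal induced-universal graphs for bounded-degree graphs}.
\end{thebibliography}

\end{document}
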